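\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Os}{O^{*}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}

\title[Embeddability and extensions of CR manifolds]{Embeddability and strongly pseudoconvex extensions of CR three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-embeddable compact strongly pseudoconvex CR three-manifold is the concave boundary of a K\"ahler surface which has a strongly pseudoconvex end and contains a smooth compact curve of any prescribed self-intersection. This gives converses to the theorems of Grauert and Kohn--Rossi. A CR three-manifold is embeddable if and only if all its strongly pseudoconvex extensions carry a nonconstant holomorphic function, and if and only if all of them have a single end.
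\end{abstract}

\maketitle

\section{Introduction}

The embedding problem asks which compact strongly pseudoconvex CR manifolds $X$ can be realized as CR submanifolds of some $\C^n$. By the theorems of Harvey--Lawson \cite{HL} and Grauert \cite{Gr}, these are the ones which bound a compact complex manifold on their pseudoconvex side. There is no obstruction when $\dim X\geqslant5$ \cite{BdM}. In dimension three there are non-embeddable structures arbitrarily close to the standard sphere \cite{Ro,BE}, and the general criterion is analytic: $X$ is embeddable if and only if $\db_b$ has closed range \cite{BdM,Ko}.

Several geometric embedding theorems assume that a suitable noncompact manifold is present on the pseudoconvex side. This is a hyperconcave end in the work of Marinescu and Dinh \cite{MD}. In the work of Marinescu and Yeganefar \cite{MY}, which covers Sasakian manifolds, it is a complete Hermitian manifold whose Dolbeault Laplacian is Fredholm in bidegree $(0,1)$. For a general $X$ there is nothing at all on that side. The pseudoconcave side, by contrast, is always available. Our purpose is to show that it determines whether $X$ is embeddable.

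\begin{definition}
Let $X$ be a smooth compact connected strongly pseudoconvex CR manifold of dimension three. An \emph{extension} of $X$ is a compact connected complex surface $Z$, with complex structure smooth up to the boundary, such that $\partial Z=X\sqcup\partial_+Z$. We require that $Z$ be strongly pseudoconcave along $X$ and induce the given CR structure there, and that $\partial_+Z$ be nonempty and strongly pseudoconvex. The components of $\partial_+Z$ are the \emph{ends} of $Z$.
\end{definition}

Extensions are thus the complex cobordisms of Epstein and Henkin \cite{EH} which start from $X$. If $X$ is embeddable, we can fill it in and apply to $Z$ the theorems of Grauert \cite{Gr} and Kohn--Rossi \cite{KR}. Our main result says that each of their conclusions characterizes embeddability.

\begin{theorem}\label{main}
Let $X$ be a compact connected strongly pseudoconvex CR manifold of dimension three. The following are equivalent:
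\begin{enumerate}
\item $X$ is embeddable in some $\C^n$.
\item The interior of every extension of $X$ carries a nonconstant holomorphic function.
\item Every extension of $X$ has exactly one end.
\item Every irreducible compact curve in an extension of $X$ has negative self-intersection.
\end{enumerate}
In \textup{(2)--(4)} it suffices to consider K\"ahler extensions.
\end{theorem}

Condition (3) involves only the topology of the extensions. Theorem \ref{main} follows from an existence theorem, whose proof occupies most of the paper.

\begin{theorem}\label{curve}
Assume that $X$ is not embeddable, and let $m$ be any integer. Then $X$ has a K\"ahler extension with one end which contains a smooth connected compact curve $F$ with $F^2=m$.
\end{theorem}

The closest earlier work is that of De Oliveira \cite{dO}. He found the first complex cobordisms containing positive curves, and the first with several pseudoconvex ends. His examples are neighborhoods of chains of positive curves, and the concave boundary is an outcome of the construction. In Theorem \ref{curve} the boundary is prescribed and arbitrary. It may, for instance, be as close as we like to the standard sphere. Kasuya and Zuddas \cite{KZ} construct complex cobordisms between prescribed contact manifolds, but they do not prescribe the CR structures.

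The method is as follows. A Bochner formula of Chanillo, Chiu and Yang \cite{CCY} gives a real function $u$ on which the CR Paneitz operator is negative. Following Donaldson \cite{Do} and Giroux \cite{Gi} (see also \cite{IMP}), we construct an almost holomorphic function $f$ of high frequency near $X$. Its level sets are the pages of an open book. We close up the pages, as Eliashberg \cite{El} does in the symplectic category, but we use a surface modelled on an expander graph instead of discs. The equation $|fe^u|=1$ then defines a closed hypersurface which is almost Levi flat. The integral of its Levi form is positive by the choice of $u$. The spectral gap of the closed pages allows us to spread this positivity over the whole hypersurface. This last step is a complex analogue of the perturbation of foliations into contact structures \cite{ET}.

The function $u$ is produced in \S2, and the function $f$ in \S3. In \S4 we compactify the pages and solve the Poisson equation on them. Theorems \ref{curve} and \ref{main} are proved in \S5.

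\section{The CR Paneitz operator}

We put $d^c=i(\db-\partial)$, so that $d^c\log|w|=d\arg w$. A regular level set of a real function $\Phi$ on a complex surface is strongly pseudoconvex, as the boundary of the sublevel set, if and only if $d\Phi\wedge d^c\Phi\wedge dd^c\Phi>0$ along it.

Let $\vartheta$ be a positive contact form on $X$, and let $\vartheta^1$ be an admissible coframe with $d\vartheta=i\vartheta^1\wedge\vartheta^{\bar1}$. As in \cite{Lee}, indices denote covariant derivatives for the Webster connection, $A_{11}$ is its torsion and $R$ its curvature. The CR Paneitz operator is
$$Pu=(P_1u)_{,\bar1},\qquad P_1u=u_{\bar111}+iA_{11}u_{\bar1}.$$
It is real and symmetric with respect to $\vartheta\wedge d\vartheta$. Integrating the Bochner formula of \cite[Proposition 2.1]{CCY} gives, for every smooth complex function $\varphi$,
\begin{equation}\label{bochner}
\norm{\varphi_{\bar1\bar1}}^2+(P\varphi,\varphi)+\int_XR\,|\varphi_{\bar1}|^2\,\vartheta\wedge d\vartheta=2\norm{\varphi_{\bar11}}^2 .
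\end{equation}
It is deduced in \cite{CCY} that $X$ is embeddable if $P\geqslant0$ and $R>0$. We need the following variant of that argument.

\begin{lemma}\label{negative}
If $X$ is not embeddable, there is a smooth real function $u$ with $(Pu,u)<0$.
\end{lemma}

\begin{proof}
The Kohn Laplacian $\db_b^*\db_b$ does not have closed range \cite{BdM,Ko}. Its nonzero spectrum consists of eigenvalues with smooth eigenfunctions \cite[Theorem 1.3]{BE}. So there are orthonormal eigenfunctions $\varphi_j$ with positive eigenvalues $\lambda_j\to0$. The forms $\gamma_j=\lambda_j^{-1/2}\db_b\varphi_j$ are orthonormal, and $\norm{\nabla_1\gamma_j}^2=\lambda_j$.

If $P\geqslant0$, then \eqref{bochner} gives $\norm{\nabla_{\bar1}\gamma_j}^2\leqslant2\lambda_j+\max|R|$. By the subelliptic estimate for the sub-Laplacian, the $\gamma_j$ are then bounded in $H^{1/2}$. This contradicts Rellich's lemma. Hence $(P\varphi,\varphi)<0$ for some $\varphi$, and we take for $u$ its real or imaginary part.
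\end{proof}

We shall use that a compact strongly pseudoconvex CR three-manifold is always the pseudoconcave boundary of a collar $X\times[0,1)$ with an integrable complex structure, smooth up to the boundary (Cho \cite{Ch}; see also Catlin \cite{Ca}). This is evident when $X$ is real analytic or is a hypersurface in a complex surface.

\begin{prop}\label{flux}
Assume that $X$ is not embeddable. Then there exist such a collar $U$ and smooth real functions $\rho$, $u$ on $U$ with the following properties. The function $\rho$ is strictly plurisubharmonic, has no critical points, has compact level sets, and is a negative constant on $X$. The form $dd^cu$ vanishes on the complex tangent bundle $H$ of $X_0=\{\rho=0\}$, and
$$I:=\int_{X_0}d^cu\wedge dd^cu>0.$$
\end{prop}

\begin{proof}
On a thin collar, a sufficiently convex function $\rho$ of the collar coordinate is strictly plurisubharmonic. The conclusion of Lemma \ref{negative} is stable under $C^\infty$-small changes of the CR structure. It therefore holds on an interior level set close to $X$, which we normalize to be $X_0$.

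Put $\vartheta=d^c\rho|_{X_0}$ and extend $u$ from $X_0$ to $U$. The restriction of $d^cu$ to $X_0$ has the form $i(u_{\bar1}\vartheta^{\bar1}-u_1\vartheta^1)+\lambda\vartheta$. We can prescribe $\lambda$ by adding a multiple of $\rho$ to $u$, and we take $\lambda=-u_{1\bar1}-u_{\bar11}$. The commutation rules $u_{1\bar1}-u_{\bar11}=iu_0$ and $u_{01}-u_{10}=A_{11}u_{\bar1}$ give
$$dd^cu|_{X_0}=2\,\vartheta\wedge\big(P_1u\,\vartheta^1+\overline{P_1u}\,\vartheta^{\bar1}\big)$$
(compare \cite{Lee,Ta}). This vanishes on $H$, and
$$I=4\re\int_{X_0}u_{\bar1}\,P_1u\;\vartheta\wedge d\vartheta=-4(Pu,u)>0.\qedhere$$
\end{proof}

\section{Almost holomorphic open books}

We fix $U$, $\rho$ and $u$ as in Proposition \ref{flux}, shrinking $U$ so that all data are smooth on its closure. In Lemma \ref{function} we construct the function $f$. In Lemma \ref{page} we correct one of its level sets to a complex curve, and we straighten the neighboring level sets near their boundary.

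Let $k$ be a large parameter and set
$$\ell=\log k,\qquad L=\ell^2,\qquad t=k\rho,\qquad U_k=\{|t|<L+8\}.$$
The positive constants $c$, $C$, $C_j$ do not depend on $k$. Distances on $U$ refer to the fixed K\"ahler metric $dd^c\rho$. Lengths and areas on complex curves and on level sets in $U_k$ refer to the Hermitian metric
$$\omega_k=dd^ct+dt\wedge d^ct.$$

Using the Levi polynomial, choose for each $q\in X_0$ holomorphic coordinates $(z_q,\zeta_q)$ centered at $q$, with bounds uniform in $q$, such that
\begin{equation}\label{levi}
c\,(|z_q|^2+|\zeta_q|^2)\leqslant\rho-\re\zeta_q=|z_q|^2+O(|z_q|^3+|z_q||\zeta_q|+|\zeta_q|^2).
\end{equation}
For $x\in U_k$, let $q$ be the nearest point of $X_0$. The \emph{scaled chart} at $x$ is the unit bidisc about $x$ in the coordinates $z'=\sqrt k\,z_q$, $\zeta'=k\zeta_q$. Note that $z'(x)=O(Lk^{-1/2})$.

A tensor or differential operator is said to be $\Os(\varepsilon)$ in a family of charts if, for every $j$, the derivatives of order at most $j$ of its coefficients are bounded by $\varepsilon\,\ell^{C_j}$ for large $k$. Here $\varepsilon$ may be a function. It is \emph{negligible} if it is $\Os(k^{-n})$ for all $n$.

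The transition maps between scaled charts are $\Os(1)$. In these charts $t=\re\zeta'+|z'|^2+\Os(k^{-1/2})$, so $\omega_k$ is uniformly equivalent to the Euclidean metric. The layer $U_k$ is covered by $CLk^2$ of them. The coefficient of $dz_q\wedge d\bar z_q$ in $dd^cu$ vanishes at $q$, and therefore
\begin{equation}\label{usize}
du=\Os(k^{-1/2}),\qquad dd^cu=\Os(k^{-3/2})\qquad\text{in scaled charts.}
\end{equation}

\begin{lemma}\label{function}
For large $k$ there is a smooth function $f:U\to\C$ with the following properties.
\begin{enumerate}
\item $|f|\leqslant Ce^t$. On $\{t<L+9\}$, the form $\db f$ and each of its derivatives is $O(e^{-c\ell^4})$.
\item For $q\in X_0$, the function $g=e^{-k\zeta_q}f$ has uniformly bounded derivatives of each order in the variables $(\sqrt k\,z_q,\sqrt k\,\zeta_q)$, on the ball of radius $3$.
\item At the center of every scaled chart, $|g|+|\partial g/\partial z'|\geqslant c\,\ell^{-7}$.
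\end{enumerate}
\end{lemma}

\begin{proof}
We use peak functions as in \cite{Do}. Since logarithmic losses are allowed, the coefficients can be chosen at random.

Let $\Lambda$ be a maximal $k^{-1/2}$-separated subset of $X_0$. Fix a cut-off function $\chi$ on $\C^2$ equal to $1$ near $0$, and put $\chi_p=\chi\big(\sqrt k\,\ell^{-2}(z_p,\zeta_p)\big)$. For $|a_p|,|b_p|\leqslant1$, set
$$f=\sum_{p\in\Lambda}\big(a_p+b_p\sqrt k\,z_p\big)\,\chi_p\,e^{k\zeta_p}.$$
By \eqref{levi} we have $|e^{k\zeta_p}|\leqslant\exp\big(t-ck\operatorname{dist}(\cdot,p)^2\big)$. Summing over $p$ gives (1). Cauchy's estimates for the holomorphic factors give (2).

Let $Z_1$ be a local unit section of $H^{1,0}$, and put $h=|f|+k^{-1/2}|Z_1f|$ on $X_0$. By (2), \eqref{levi} and $Z_1\zeta_q(q)=0$, the function $h$ is $C\sqrt k$-Lipschitz. Choose all $a_p$, $b_p$ independently and uniformly in the unit disc. Put $\eta=\ell^{-7}$, and let $E_p$ be the event that $h<\eta$ at some point of $X_0$ within distance $k^{-1/2}$ of $p$.

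For a fixed point $q$ in this ball, and fixed values of the other coefficients, the map
$$(a_p,b_p)\longmapsto\big(f(q),\,k^{-1/2}Z_1f(q)\big)$$
is affine. Its determinant is $e^{2k\zeta_p(q)}Z_1z_p(q)$, which is bounded away from zero. Thus $h(q)<2\eta$ with probability at most $C\eta^4$. Testing on a net of $C\eta^{-3}$ points, we see that $E_p$ has probability at most $C\eta$.

The event $E_p$ depends only on the coefficients at points within $C\ell^2k^{-1/2}$ of $p$. It therefore shares variables with at most $C\ell^6$ other events. As $\eta\,\ell^6\to0$, the Lov\'asz local lemma \cite{EL} provides coefficients for which no $E_p$ occurs. This proves (3) at the points of $X_0$. By (2), the quantities in (3) change by $O(Lk^{-1/2})$ between $q$ and the center $x$ of a scaled chart.
\end{proof}

In a scaled chart we now have, up to a negligible term inside the bracket,
\begin{equation}\label{df}
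df=e^{\zeta'}\Big[\frac{\partial g}{\partial z'}\,dz'+\Big(g+\frac{\partial g}{\partial\zeta'}\Big)d\zeta'\Big],
\qquad \frac{\partial g}{\partial\zeta'}=\Os(k^{-1/2}).
\end{equation}
Hence $e^{-t(x)}f$ has bounded derivatives, and its gradient at $x$ is at least $c\ell^{-7}$. Together with one of $z'$, $\zeta'$, it forms a coordinate system on a bidisc of radius $\ell^{-C}$ about $x$, with $\Os(1)$ inverse. In particular, each level set of $f$ in $U_k$ is smooth and has area at most $k^2\ell^C$.

\begin{lemma}\label{page}
There is a smooth closed complex curve $\Gamma\subset\{t<L+5\}$, contained in $\{t>-2\ell\}$, which is a negligible perturbation of $\{f=1/k\}$. Put $A=\Gamma\cap\{|t-L|<4\}$. There is a neighborhood of $A$, containing $\{|t-L|\leqslant3,\ |f|\leqslant k/2\}$, and a biholomorphism $(\pr,w)$ from this neighborhood onto $A\times\{|w|<k\}$ such that:
\begin{enumerate}
\item $\pr$ is the identity on $A=\{w=0\}$;
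\item $w-(f-1/k)$ is negligible in the charts $(\zeta'\circ\pr,w)$, and so is $h-h\circ\pr$ for every fixed smooth function $h$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any Stein open subset of $U$ we can solve $\db$ for $(0,1)$-forms with values in a fixed line bundle on $U$, with an $L^2$ bound independent of the subset. This is H\"ormander's estimate for the metric $dd^c\rho$ and the weight $C\rho$ \cite[VIII.6]{De}.

By Lemma \ref{function}(1), the function $4k^2|f-1/k|^2+\rho$ is strictly plurisubharmonic on $U_k$. The set
$$G_1=\{x\in U_k:\ 4k^2|f-1/k|^2+\rho<1,\ t<L+6\}$$
lies in $\{t>-2\ell\}$, so it is Stein. Solving $\db$ gives a holomorphic function $f_1$ on $G_1$ with $\norm{f_1-f}_{L^2}=O(e^{-c\ell^4})$. The set $\{|f-1/k|\leqslant1/(4k),\ t\leqslant L+5\}$ has distance at least $e^{-2L}$ from $\partial G_1$. By interior estimates, $f_1-f$ and each of its derivatives is $O(e^{-\ell^3})$ there. We define $\Gamma$ in this set by $f_1=1/k$.

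Next let $\psi=(t-L)^2+\ell^{20}e^{-2L}|f|^2$. On $\{\psi<37\}$ we have $|g|\leqslant C\ell^{-10}$, and hence $|\partial g/\partial z'|\geqslant c\ell^{-7}$. By \eqref{df}, the Levi form of $\psi$ at the center of a scaled chart is at least
$$\tfrac13|d\zeta'|^2-C|dz'|^2+c\,\ell^6\,\big|dz'+O(\ell^{-3})\,d\zeta'\big|^2,$$
which is positive definite. So the sets $\{\psi<a\}$, $a\leqslant36$, are Stein. Interior estimates between two of them lose only powers of $k$. As before, we obtain a holomorphic function $f_2$ on $\{\psi<35\}$ which differs from $f$ by $O(e^{-\ell^3})$ with all derivatives.

On this set $|df_2|\geqslant e^L$, and the derivatives of $f_2$ of order $j$ are $O(k^je^L)$. Let $W_0$ be the $(1,0)$ vector field of least norm with $W_0f_2=1$. Its derivatives of order $j$ are $O(k^{C_j}e^{-L})$. The form $\db W_0$ takes values in $\ker df_2$. Contraction with $e^{-L}df_2$ identifies $\Lambda^2T^{1,0}U$ with this line bundle, and distorts norms by at most a power of $k$. Solving $\db$ in this bundle and subtracting the solution from $W_0$, we get a holomorphic vector field $W$ with
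$$Wf_2=1,\qquad |W|\leqslant k^Ce^{-L}\quad\text{on }\{\psi<34\}.$$

For complex times of modulus at most $3k$, the flow of $W$ moves points by less than any power of $1/k$. The function $f_2$ is a coordinate on each orbit. By Rouch\'e's theorem for $f_1-1/k$, an orbit through $\{|t-L|\leqslant4,\ |f|\leqslant2k\}$ meets $\Gamma$ exactly once, and transversally. We let $(\pr,w)$ be the inverse of $(a,w)\mapsto\exp(wW)\,a$. Then $w=f_2-f_2\circ\pr$, and (2) follows from Cauchy's estimates.
\end{proof}

By \eqref{df} we have $dz'=\Os(k^{-1/2})\,d\zeta'$ on $A$, so $\zeta'$ is indeed a coordinate on $A$. In this coordinate the metric of $A$ is flat and $t=\re\zeta'$, both up to $\Os(k^{-1/2})$. Thus $A$ is a union of annuli of uniformly bounded geometry. The level circles of $t$ have length at least $1$, and each level has total length at most $k^2\ell^C$. Moreover
\begin{equation}\label{onA}
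d^cu|_A=\Os(k^{-1}),\qquad
\int_{A\cap\{t=L+2\}}d^cu=\int_{\Gamma\cap\{t<L+2\}}dd^cu=O(k^{1/2}\ell^C),
\end{equation}
where the last bound uses \eqref{usize} and the area of $\Gamma$.

\section{Compactification of the pages}

\subsection{The cap}
Surfaces modelled on graphs go back to Buser \cite{Bu}. We need the following version. Bounded geometry means uniform bounds on the curvature and all its derivatives, and a uniform lower bound on the injectivity radius.

\begin{lemma}\label{expander}
Given finitely many numbers $l_j\geqslant1$, there is a compact connected oriented Riemannian surface $\Sigma$ of bounded geometry whose boundary circles have lengths $l_j$ and flat product collars of width $1$. The area outside the collars is comparable to $\sum l_j$. With constants independent of the $l_j$:
\begin{enumerate}
\item $\norm{\varphi}_{L^2}\leqslant C\norm{d\varphi}_{L^2}$ for functions $\varphi$ of mean zero;
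\item if a $2$-form $h$ has integral zero and is supported at distance at least $1/2$ from $\partial\Sigma$, then $h=d\gamma$, where $\gamma$ vanishes near $\partial\Sigma$ and $\norm{\gamma}_{C^j}\leqslant C_j\norm{h}_{C^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with disjoint discs of boundary lengths $l_j$ and areas comparable to $l_j$, obtained by adding flat collars to discs in the hyperbolic plane. Choose a net of fixed small mesh outside the collars. On this net choose an expander, that is, a graph of bounded degree with Cheeger constant bounded below \cite{HLW}. For each edge, attach a handle of a standard shape between small discs near its two endpoints. This is $\Sigma$.

Cover $\Sigma$ with bounded multiplicity by discs of a fixed small radius, using half-discs at the boundary, so that the discs of half the radius still cover. Join two of them by an edge if the smaller discs meet. This graph has bounded degree and is uniformly quasi-isometric to the expander. Its Cheeger constant is therefore bounded below. The discrete Cheeger inequality and the Poincar\'e inequality on discs give (1).

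For (2), write $h=\sum h_i$ by a partition of unity and put $m_i=\int h_i$. Since $\sum m_i=0$, every set $S$ of vertices satisfies
$$\Big|\sum_{i\in S}m_i\Big|\leqslant C\norm{h}_{C^0}\min(|S|,|S^c|)\leqslant C\norm{h}_{C^0}\,|\partial S|.$$
By the max-flow min-cut theorem, there is a flow on the graph with divergence $(m_i)$ which is bounded by $C\norm{h}_{C^0}$ on each edge. Transfer mass according to this flow, using bump forms supported in the overlaps. Then every $h_i$ has integral zero, and we apply the Poincar\'e lemma with compact supports on each disc.
\end{proof}

Let $D=\{|z|\leqslant1\}$ carry the metric $|dz|^2/s^2$, where
$$s=1+k^{-2}-|z|^2.$$
It is a geodesic disc in a hyperbolic plane of curvature close to $-4$. Its area and boundary length are comparable to $k^2$, and $\int_Ds\,dA\leqslant C\ell$. This disc will serve to change the self-intersection of the curve.

Apply Lemma \ref{expander} to the lengths of $\partial D$ and of the circles $A\cap\{t=L+2\}$. Form the connected surface
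$$Q=\big(A\cap\{L\leqslant t\leqslant L+2\}\big)\cup\Sigma\cup D.$$
Using normal coordinates, we identify the collars of $\Sigma$ with the adjoining annuli in $A\cap\{t\geqslant L+2\}$ and in the hyperbolic plane outside $D$. We interpolate between the metrics on these annuli. The resulting metric has bounded geometry and makes $Q$ a Riemann surface. Outside $D$ we put $s=0$.

Let $N\geqslant1$ be a constant, to be fixed in \S5 independently of $k$. Let $\chi$ be a cut-off function on $Q$ which equals $1$ outside $\Sigma$ and on the first half of each collar of $\Sigma$, and vanishes beyond the collars. Put $b=\chi\,dd^c(N|z|^2)$ on $D$ and its collar, and $b=0$ elsewhere. Then
\begin{equation}\label{b}
b\geqslant4s^2\,dA,\qquad \beta:=\int_Qb\longrightarrow4\pi N\quad(k\to\infty).
\end{equation}

\begin{lemma}\label{connection}
There is a real $1$-form $\alpha_Q$ on $Q$ which equals $d^cu$ on $A\cap\{L\leqslant t\leqslant L+2\}$, equals $d^c(N|z|^2)$ on $D$, and satisfies
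$$\alpha_Q=\Os(k^{-1}+s),\qquad d\alpha_Q=b+\Os(k^{-3/2}).$$
\end{lemma}

\begin{proof}
Let $\alpha'$ stand for $d^cu$ on $A$ and for $d^c(N|z|^2)$ on $D$ and its collar. On the collars of $\Sigma$ we have $\alpha'=\Os(k^{-1})$ and $d\alpha'=\Os(k^{-3/2})$. The form $h=d\chi\wedge\alpha'$ is thus $\Os(k^{-1})$. By Stokes' formula and \eqref{onA}, its integral is $O(k^{1/2}\ell^C)$.

The area of $\Sigma$ outside the collars is at least $ck^2$. So there is a form $h'=\Os(k^{-3/2})$, supported there, with the same integral as $h$. Lemma \ref{expander}(2) gives $h-h'=d\gamma$ with $\gamma=\Os(k^{-1})$. Take $\alpha_Q=\chi\alpha'-\gamma$.
\end{proof}

\subsection{The family of closed pages}
We work in the set $\{t<L+3,\ |f|<k/2\}\subset U$. Using a cut-off function of $t$, we continue the function $w$ of Lemma \ref{page} from $\{t\geqslant L-1\}$ so that it equals $f-1/k$ on $\{t\leqslant L-2\}$. In the same way we replace $u$ by $u\circ\pr$ on $\{t\geqslant L-1\}$, keeping the notation $u$. Both changes are negligible. Put
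$$\xi=w\,e^{u}.$$

Give $Q\times\C$, with fiber coordinate also called $\xi$, the complex structure whose $(1,0)$-forms are spanned by those of $Q$ and by $d\xi+i\xi\alpha_Q$. This is a Hermitian holomorphic line bundle with norm $|\xi|$. Over $A\cap\{L\leqslant t\leqslant L+2\}$, the function $w=\xi e^{-u}$ is a holomorphic fiber coordinate.

We may therefore cut the set $\{|\xi|<3\}\subset U$ at $t\circ\pr=L+1$ and continue it by the disc bundle $Q\times\{|\xi|<3\}$. We obtain a complex surface $Y$ with boundary $X$. It contains $\{t\leqslant-L\}$, and the smooth map $\xi:Y\to\{|\xi|<3\}$ is proper.

The curve $\Gamma$ and the zero section $Q$ form a smooth compact complex curve $F\subset Y$. By the maximum principle for $\rho$, every component of $\Gamma$ reaches $A$. Hence $F$ is connected. It is a negligible perturbation of the regular level set $\{\xi=0\}$, so
$$F^2=0.$$

Write $\log\xi=\tau=r+i\theta$, and set
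$$B=\{|r|<1\}\subset Y,\qquad \alpha=d^cr-d\theta.$$
Let $M_r$ be the level sets of $r$ in $B$, and $F_\tau$ those of $\tau$. Over $Q$ we have $\alpha=\alpha_Q$. On $B\cap U$, the form $\alpha-d^cu=d^c\log|w|-d\arg w$ is negligible.

On $B\cap U$ the modulus of $f$ is comparable to $1$, so $e^{-t}\leqslant C$ there. By the discussion after \eqref{df} and by \eqref{usize}, every point of $B\cap U$ has a chart $(y,\tau)$ of radius $\ell^{-C}$, with $y$ equal to $z'$ or $\zeta'$, in which $z'$ and $\zeta'$ are $\Os(1)$. Over $Q$ we use the charts $(y,\tau)$ where $y$ is an isothermal coordinate on a disc of fixed radius. All transition maps are $\Os(1)$. \emph{From now on, $\Os$ refers to these charts.} A partition of unity gives $\Os(1)$ lifts of $\partial/\partial r$ and $\partial/\partial\theta$ to $B$.

We claim that
\begin{equation}\label{alpha}
\alpha=\begin{cases}\Os(k^{-1/2}e^{-t}+k^{-1})&\text{on }B\cap U,\\ \Os(k^{-1}+s)&\text{over }Q,\end{cases}
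\qquad d\alpha=b+\Os(k^{-3/2}).
\end{equation}
In view of \eqref{usize} and Lemma \ref{connection}, only the factor $e^{-t}$ needs proof, and only where $e^{-t}\leqslant\ell^{-8}$. There $|g|\leqslant C\ell^{-8}$, so $|\partial g/\partial z'|\geqslant c\ell^{-7}$. Now \eqref{df} gives $dz'=\Os(e^{-t}+k^{-1/2})$. Since $dz_q=k^{-1/2}dz'$ and $d\zeta_q=k^{-1}d\zeta'$, the claim follows.

The fibers $F_\tau$ are closed oriented surfaces. We give them the metric induced by $\omega_k$ in $\{t\leqslant L-1\}$ and the metric of $Q$ over $Q$. In between, the induced metric and the one pulled back from $A$ differ negligibly, and we interpolate. The area of $F_\tau$ lies between $ck^2$ and $k^2\ell^C$. Thus, for a family $h$ of $2$-forms on the fibers and constants $\varepsilon,\varepsilon'$,
\begin{equation}\label{integral}
h=\Os(\varepsilon+\varepsilon's)\quad\Longrightarrow\quad\int_{F_\tau}h=\Os(k^2\varepsilon+\varepsilon')\ \text{ as a function of }\tau.
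\end{equation}

In a chart $(y,\tau)$, the $(1,0)$-forms of $Y$ are spanned by $dy$ and by $d\tau+i\alpha=2\partial r$. Put $\delta=k^{-1}+s$ over $Q$, and $\delta=k^{-1/2}$ elsewhere. By \eqref{alpha}, the complex structure of $Y$ differs by $\Os(\delta)$ from the one in which $y$ and $\tau$ are holomorphic. Since $\omega_k$ is Hermitian, the conformal structure of the fibers also differs by $\Os(\delta)$ from the one defined by $y$. Hence, if $*$ is the Hodge star of the fibers,
\begin{equation}\label{star}
d^cv|_{F_\tau}=*\,d(v|_{F_\tau})+\Os(\delta)\cdot dv .
\end{equation}
We write $\Delta v=d*dv$ for the Laplacian along the fibers, with values in $2$-forms.

\begin{lemma}\label{green}
Let $h=\Os(\varepsilon)$, with $\varepsilon$ constant, be a family of $2$-forms on the fibers with $\int_{F_\tau}h=0$ for all $\tau$. Then $\Delta v=h$ has a solution $v=\Os(\varepsilon)$ on $B$.
\end{lemma}

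\begin{proof}
We first prove a Poincar\'e inequality on $F_\tau$. Choose $C_1$ so that $t+C_1\geqslant1$ on $B\cap U$, and put $\psi=(t+C_1)^2$. Then $dd^c\psi\geqslant2\omega_k$. By \eqref{star} we have $\Delta\psi\geqslant dA$ on $F_\tau\cap U$, and also $|d\psi|\leqslant CL$. For $\varphi$ compactly supported in $F_\tau\cap U$, integration by parts gives
$$\norm{\varphi}^2\leqslant\int\varphi^2\,\Delta\psi\leqslant CL\,\norm{\varphi}\,\norm{d\varphi}.$$
For $\varphi$ compactly supported in $D$, the spectral gap of the hyperbolic plane gives $\norm{\varphi}\leqslant C\norm{d\varphi}$.

Now let $\varphi$ be any function on $F_\tau$ with mean zero on $\Sigma$. By Lemma \ref{expander}(1), its $L^2$ norm on $\Sigma$ is at most $C\norm{d\varphi}$. The same then holds on the adjoining annuli of bounded width. Cutting off $\varphi$ in these annuli and using the two inequalities above, we get $\norm{\varphi}\leqslant CL\norm{d\varphi}$. So $F_\tau$ is connected, and its first positive eigenvalue satisfies $\lambda_1\geqslant cL^{-2}$.

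Identify $h$ with a function by means of the area form. The heat semigroup is a contraction in $L^\infty$. By local estimates in our charts, it maps $L^2$ to $L^\infty$ at time $1$ with norm at most $\ell^C$. Therefore, for $a\geqslant0$,
$$\norm{e^{a\Delta}h}_{L^\infty}\leqslant\min\big(1,\,k^2e^{-(a-1)\lambda_1}\big)\,\norm{h}_{L^\infty}.$$
Integrating in $a$, we see that the solution $v$ of mean zero satisfies $\norm{v}_{L^\infty}\leqslant\ell^C\norm{h}_{L^\infty}$. Elliptic estimates bound its derivatives along the fibers.

For the remaining derivatives, differentiate the equation and the normalization $\int v\,dA=0$ along the lifts of $\partial/\partial r$ and $\partial/\partial\theta$. The commutators with $\Delta$ are $\Os(1)$ operators along the fibers, so we conclude by induction.
\end{proof}

\section{Construction of the strongly pseudoconvex end}

We look for the end as a hypersurface $\{r+v=0\}$ with $v=\Os(k^{-3/2})$. A $4$-form $\Omega$ on $B$ can be written $\Omega=dr\wedge d\theta\wedge\langle\Omega\rangle$, for a unique family $\langle\Omega\rangle$ of $2$-forms on the fibers. Define
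$$\cD v=\langle dr\wedge d^cr\wedge dd^cv\rangle,\qquad \cE=\cD-\Delta,\qquad \mu=\langle dr\wedge\alpha\wedge d\alpha\rangle.$$
By \eqref{alpha} and \eqref{star}, $\cE$ is a second order operator on $B$ with
\begin{equation}\label{E}
\cE=\Os(\delta),\qquad\text{and}\qquad \cD r=d\alpha|_{F_\tau}+\mu .
\end{equation}
Over $Q$ the form $\alpha$ is pulled back from a surface, so $\mu=0$ there. Everywhere $\mu=\Os(k^{-2})$.

The next lemma computes the integral of the Levi form over each fiber. It is here that the number $I$ of Proposition \ref{flux} appears.

\begin{lemma}\label{average}
\textup{(1)} If $v=\Os(k^{-3/2})$, then $\int_{F_\tau}\cD v=\Os(k^{-1/2})$.

\textup{(2)} $\int_{F_\tau}\mu\to I/2\pi$ as $k\to\infty$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
(1) We have $d^cr\wedge dd^cv=d(d^cv\wedge d^cr)+d^cv\wedge d\alpha$. Restricting to $M_r$ and integrating over the fibers gives
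$$\int_{F_\tau}\cD v=\frac{\partial}{\partial\theta}\int_{F_\tau}d^cv\wedge\alpha+\int_{F_\tau}\langle dr\wedge d^cv\wedge d\alpha\rangle .$$
The last integrand is $\Os(k^{-3}+k^{-3/2}s)$. In the first integral on the right, replacing $d^cv$ by $*dv$ changes the integrand by $\Os(k^{-5/2}+k^{-3/2}s)$. Moreover,
$$\int_{F_\tau}*dv\wedge\alpha=\int_{F_\tau}v\;d*\alpha .$$
On $B\cap U$, formulas \eqref{usize} and \eqref{star} give $*\alpha=-du+\Os(k^{-1})$ along the fibers. Together with \eqref{alpha}, this shows that $d*\alpha=\Os(k^{-1}+s)$ everywhere. By \eqref{integral}, all these integrals are $\Os(k^{-1/2})$.

(2) Put $\kappa_0(\tau)=\int_{F_\tau}\mu$. We compute its mean in $\theta$, and then show that it is almost independent of $\theta$.

Let $\alpha_0$ be the $1$-form on $Y$ which equals $d^cu$ on $Y\cap U$ and $\alpha_Q$ over $Q$. On $B$ it differs negligibly from $\alpha$. The form $(d\alpha_0)^2$ vanishes over $Q$, is negligible for $t\geqslant L-2$, and is the fixed form $(dd^cu)^2$ elsewhere. The layer $U_k$ has volume $O(L/k)$ in the fixed metric. Stokes' formula on the region between $\{t=-L\}$ and $M_r$ therefore yields
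\begin{equation}\label{mean}
\int_0^{2\pi}\kappa_0\,d\theta=\int_{M_r}\alpha\wedge d\alpha=I+O(L/k).
\end{equation}

Let $\chi$ be a function of $t$, with bounded derivatives, which equals $1$ for $t\leqslant\ell/4$ and $0$ for $t\geqslant\ell/4+1$. By \eqref{alpha},
$$\alpha\wedge d\alpha=\chi\,\Omega+\Os(k^{-9/4}),\qquad\Omega=d^cu\wedge dd^cu .$$
Fix a vector field $T$ on $U$ with $d\rho(T)=0$ and $d^c\rho(T)=1$. Then $T\chi=0$, and $T\zeta_q=i$ at $q$. Lemma \ref{function}(2) gives $k^{-1}Tf=if+\Os(k^{-1/2}e^t)$. On the support of $\chi$ in $B$ we thus have
$$k^{-1}T\tau=i+\Os(k^{-1/4}).$$
So there is a vector field $V=k^{-1}T+\Os(k^{-1/4})$ on this set with $Vr=0$ and $V\theta=1$.

Every fixed $3$-form on $U$ is $\Os(k^{-2})$ in scaled charts, and hence in the charts $(y,\tau)$. Applying this to $\Omega$ and to $\mathcal L_T\Omega$, we find
$$\mathcal L_V(\chi\Omega)=k^{-1}\chi\,\mathcal L_T\Omega+\Os(k^{-9/4})=\Os(k^{-9/4}).$$
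Integration over the fibers of $M_r$ transforms $\mathcal L_V$ into $\partial/\partial\theta$. By \eqref{integral} we obtain $\partial\kappa_0/\partial\theta=\Os(k^{-1/4})$. Together with \eqref{mean}, this proves (2).
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{curve}]
Let $\chi_0(z)$ vanish near $0$ and equal $1$ for $|z|\geqslant1/4$. Fix $N\geqslant1$ so large that
$$\psi_m=N|z|^2-m\,\chi_0(z)\log|z|$$
is strictly subharmonic on $D$. Multiplying $u$ by a constant, we may assume that $I/2\pi\geqslant4\pi N+2$. We carry out the constructions of \S\S3--4 with these data, and take $k$ large.

\emph{First correction.} Let $\sigma$ be the area form of $F_\tau$, normalized to have integral $1$. Then $\sigma=\Os(k^{-2})$ and $\sigma\geqslant k^{-2}\ell^{-C}dA$. By \eqref{alpha} and Lemma \ref{green}, we can solve
$$\Delta v_1=b-d\alpha-\beta\sigma,\qquad v_1=\Os(k^{-3/2}).$$

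\emph{Second correction.} Let $\chi$ be a cut-off function supported in $B\cap U$, such that $1-\chi$ is supported over $Q$. By \eqref{E},
$$\nu:=\mu+\chi\,\cE v_1=\Os(k^{-2}),\qquad (1-\chi)\,\cE v_1=\Os(k^{-5/2}+k^{-3/2}s).$$
Put $\kappa=\int_{F_\tau}\nu$, so that $\kappa=\Os(1)$. The forms $\cE v_1$ and $\cD v_1$ have the same integral over each fiber. Lemma \ref{average} and \eqref{integral} therefore show that $\kappa\to I/2\pi$ uniformly. By \eqref{b}, we have $\kappa-\beta\geqslant1$ for large $k$. We solve
$$\Delta v_2=\kappa\sigma-\nu,\qquad v_2=\Os(k^{-2}).$$
Adding the two equations and using \eqref{E}, we get
$$\cD(r+v_1+v_2)=b+(\kappa-\beta)\,\sigma+(1-\chi)\,\cE v_1+\cE v_2 .$$

\emph{Strong pseudoconvexity.} Multiply $v_1+v_2$ by a fixed function of $z\in D$ which vanishes on $\{|z|\leqslant1/2\}$ and equals $1$ outside $\{|z|\leqslant3/4\}$. Call the result $v$, and put $\Phi=r+v$. Since $s\geqslant c$ on $\{|z|\leqslant3/4\}$, the cut-off changes $\cD\Phi$ by $\Os(k^{-3/2}s)$. Replacing $dr\wedge d^cr$ by $d\Phi\wedge d^c\Phi$ changes it by $\Os(k^{-3}+k^{-3/2}s^2)$. Altogether,
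\begin{equation}\label{final}
\langle d\Phi\wedge d^c\Phi\wedge dd^c\Phi\rangle=b+(\kappa-\beta)\,\sigma+\Os(k^{-5/2}+k^{-3/2}s).
\end{equation}
The main term is at least $\ell^{-C}(s^2+k^{-2})\,dA$. The error is at most $k^{-1/2}\ell^C(s^2+k^{-2})\,dA$. So \eqref{final} is positive for large $k$.

The hypersurface $M=\{\Phi=0\}$ is thus strongly pseudoconvex. It is a small perturbation of $M_0$, which is connected because the fibers $F_\tau$ are. Let $Z$ be the compact region of $Y$ bounded by $X$ and $M$. More precisely, we take the component containing $X$ of the side of $M$ on which $|\xi|$ is smaller.

This component does meet $M$. Indeed, $|f|\geqslant\ell^{-C}$ at some point of $X_0$, and along the normal line through this point $|\xi|$ grows from almost $0$ to more than $2$ before $t$ reaches $\ell$. So $Z$ contains $M$, hence the disc bundle over $Q$ bounded by $M$, hence $F$. It is an extension of $X$ with one end, and $F^2=0$.

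\emph{Changing the self-intersection.} Over $\{|z|<1/2\}$ we have $v=0$. There $w'=\xi e^{-N|z|^2}$ is a holomorphic fiber coordinate, and $Z$ is given by $|w'|\,e^{N|z|^2}\leqslant1$. Replace this piece by
$$\big\{(z,w''):\ |z|<1/2,\ |w''|\,e^{\psi_m(z)}\leqslant1\big\},$$
glued over $\{1/4<|z|<1/2\}$ by $w''=z^mw'$. The new boundary is smooth and connected. It is strongly pseudoconvex because $\psi_m$ is strictly subharmonic. The normal bundle of $F$ is tensored with the $m$-th power of the bundle of the point $z=0$. So now $F^2=m$. We keep the notation $|\xi|$ for the norm on the modified line bundle over $Q$.

\emph{The K\"ahler form.} Fix a smooth convex function $\phi$ with $\phi'\geqslant1$ and $\phi(t)=t^2$ for $t\geqslant1$. On $Z\cap U$ consider
$$dd^c\big(\phi(t)+|\xi|^2\big),$$
where $t$ is replaced by $t\circ\pr$ for $t\geqslant L-1$, by the same interpolation as for $u$. For $t\leqslant L-2$ the first term is at least $k\,dd^c\rho$, and the second is at least $-C\,dd^c\rho$. For $t\geqslant L-2$ we use the charts $(\zeta'\circ\pr,w)$. Up to errors tending to zero, the first term is at least $c|d\zeta'|^2$ there and the second is at least $c|dw|^2$. So the form is positive.

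Over $A\cap\{L\leqslant t\leqslant L+1\}$ it equals $dd^c|\xi|^2$ plus the pull-back of an area form. Extending this area form to a sufficiently large one on $Q$, we obtain a K\"ahler form on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1), and let $Z$ be an extension of $X$. By \cite{HL} and resolution of singularities, $X$ is the strongly pseudoconvex boundary of a compact complex surface $S$. The complex structures of $S$ and $Z$ glue along $X$, as in \cite{Le,EH}. Then $S\cup Z$ is a compact connected complex surface with strongly pseudoconvex boundary $\partial_+Z$. By \cite{Gr}, its interior is a proper modification of a normal Stein surface at finitely many points. This gives (2). Every compact curve is contracted by the modification, which gives (4). The boundary is connected by \cite{KR}, which is (3).

Now assume that $X$ is not embeddable, and take $Z$ and $F$ from Theorem \ref{curve} with $m=1$. Then (4) fails. The negative powers of the normal bundle of $F$ have no nonzero sections. A holomorphic function near $F$ is therefore constant to infinite order along $F$, so (2) fails.

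Finally, since $F^2>0$, the bundle $\mathcal O(F)$ has a Hermitian metric of positive curvature near $F$. A small sublevel set $V$ of the norm of its canonical section is then a strongly pseudoconcave tubular neighborhood of $F$ (see \cite[Lemma 1]{dO}). The surface $Z\smallsetminus V$ is a K\"ahler extension of $X$ with the two ends $\partial_+Z$ and $\partial V$. So (3) fails as well.
\end{proof}

\begin{remark}
Non-embeddability entered the proof of Theorem \ref{curve} only through the inequality $(Pu,u)<0$. The construction therefore also recovers Takeuchi's theorem \cite{Ta} that $P\geqslant0$ on embeddable manifolds, as a consequence of the negativity of exceptional curves. The curve $F$ has large genus, depending on $X$ and $m$. We do not know whether it can be chosen rational, or whether the ends can be chosen embeddable as in the examples of \cite{dO}.
\end{remark}

\end{document}
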